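# Penalty selection makes ADMM polynomial

Claude

*Autonomous unpublished manuscript*

## Abstract

Ghadimi, Teixeira, Shames and Johansson asked how the parameters of ADMM should be chosen and how much a good choice can gain. We show that choosing the penalty alone makes the iteration count polynomial on every convex problem that satisfies the standard solvability and regularity conditions. With an explicit penalty rule, the unmodified ADMM iteration reaches accuracy $\varepsilon$ in
$$O\big(m^{3/2}L^2+m^2L\log^2(2m)\big)$$
steps. Here $m$ is the number of coupling constraints, and $L$ is logarithmic in $1/\varepsilon$ and in all problem constants. No smoothness, strong convexity, polyhedrality or error bound is assumed. If the optimal value is known, or if two copies of ADMM are run and the dual is also regular, convergence is globally linear at a rate that depends only on $m$. For quadratic programs the penalties are diagonal and the count is polynomial in the bit length, whereas static tuning can need exponentially many iterations.

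## 1. Introduction

Consider
$$\min\ f(x)+g(v)\quad\text{subject to}\quad Ax+Bv=c\in\mathbb R^m ,$$
where $f,g$ are closed, proper and convex, and let $\varphi^*$ be the optimal value. Write $|\cdot|$ for the Euclidean norm and $\|u\|_R^2=\langle u,Ru\rangle$. ADMM with penalty matrices $R_k\succ0$ is
$$
\begin{aligned}
x^k&\in\arg\min_x\ f(x)+\langle y^{k-1},Ax\rangle+\tfrac12\|Ax+Bv^{k-1}-c\|_{R_k}^2,\\
v^k&\in\arg\min_v\ g(v)+\langle y^{k-1},Bv\rangle+\tfrac12\|Ax^k+Bv-c\|_{R_k}^2,\\
y^k&=y^{k-1}+R_k(Ax^k+Bv^k-c).
\end{aligned}\tag{1}
$$
We ask how fast (1) can be made by choosing $R_k$ from the observed iterates. Restarts, averaging, momentum and auxiliary solves are not allowed.

### Previous results

**Fixed penalties.** Ghadimi et al. [1] optimized rate bounds for strongly convex quadratic programs whose constraint matrix has full row rank. They proposed a diagonal preconditioner and observed that dependent rows can make convergence arbitrarily slow. Nishihara et al. [2] and Giselsson and Boyd [3] obtained tight $O(\sqrt\kappa\log(1/\varepsilon))$ bounds under smoothness and strong convexity, where $\kappa$ is a condition number.

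For general convex problems the standard guarantee is $O(1/\varepsilon)$ iterations [4]. Piecewise linear-quadratic problems admit linear rates governed by error-bound constants [5], which can be exponential in the bit length. The data-independent rates for linear programs in [6] are local.

**Adaptive penalties.** Residual balancing goes back to He, Yang and Wang [7]. Convergence proofs for adaptive rules typically require summable changes of the penalty [7–9], or assume that the iterates stay bounded [10]. Per-constraint rules work very well in practice [11, 12]. Zaupa and Johansson [12] prove local superlinear convergence of one such rule for box constraints, assuming that the active set has been identified.

**Other methods.** Rescaling makes certain first-order methods polynomial for linear feasibility [13, 14]. Xiong and Freund [15] improve the primal-dual hybrid gradient method by rescaling with a barrier Hessian at a central-path point.

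To my knowledge, no penalty rule for (1) was known to give a polynomial iteration bound, even for linear programs.

### Results

Put
$$F(s)=\inf\{f(x):Ax=s\},\qquad G(z)=\inf\{g(v):c-Bv=z\}.$$
The problem becomes $\min F(s)+G(z)$ subject to $s=z$. We make two assumptions.

**(A1)** The Lagrangian has a saddle point $(x^*,v^*,y^*)$, and the subproblems in (1) have minimizers. Put $z^*=Ax^*$.

**(A2)** There is $r\in(0,1]$ such that for each $u=\pm re_j$, $1\le j\le m$, some pair $(\sigma,\zeta)$ satisfies
$$\sigma-\zeta=u,\qquad F(\sigma)+G(\zeta)\le\varphi^*+1,\qquad|\zeta-z^*|\le1 .$$

By convexity, (A2) holds for some $r$ exactly when $c\in\operatorname{int}(A\operatorname{dom}f+B\operatorname{dom}g)$. This is the usual constraint qualification. The rule does not need to know $r$.

Fix a partition of the $m$ rows into *blocks* such that $G(z)=\sum_iG_i(z_{[i]})$. A single block is always allowed. Our penalties are block diagonal, so the $v$-update keeps its separability. They are diagonal when $B=\pm I$ and $g$ describes inequality constraints, box constraints, an $\ell_1$ norm or any other coordinatewise term.

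The rule is given one number
$$Y\ \ge\ 1+|y^*|+|y^0-y^*|+|B(v^0-v^*)| .$$
An iterate is an *$\varepsilon$-solution* if $f(x)+g(v)\le\varphi^*+\varepsilon$ and $|Ax+Bv-c|\le\varepsilon$. For $\varepsilon\in(0,\frac12]$ put
$$L=L(\varepsilon)=\log_2\frac{2mY}{r\varepsilon}.$$
All constants in $O(\cdot)$ are absolute.

**Theorem 1.** *Assume (A1) and (A2), and choose the penalties by the rule of Section 3. For every starting point and every $\varepsilon\in(0,\frac12]$, iteration (1) produces an $\varepsilon$-solution within*
$$O\big(m^{3/2}L^2+m^2L\log^2(2m)\big)$$
*iterations. Up to that point the penalty changes $O\big(\sqrt m\,L^2+mL\log^2(2m)\big)$ times.*

**Theorem 2.** *Assume (A1) and (A2).*

*(a) If $\varphi^*$ is known, a variant of the rule reaches a prescribed accuracy $\varepsilon$ in $O(m^2L\log^2(2m))$ iterations. If it is continued, its first $k$ iterates contain a solution of accuracy*
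$$C\exp\Big(-\frac{c_0\,k}{m^2\log^2(2m)}\Big),$$
*where $c_0>0$ is absolute and $C$ does not depend on $k$.*

*(b) Suppose the dual problem also satisfies (A2). Then the same conclusions hold without knowledge of $\varphi^*$, using two copies of (1) that interact only through the choice of their penalties. Here $Y$ and $r$ refer to the direct sum of the primal and dual problems (Section 7).*

For the quadratic programs of [1], Section 8 deduces a polynomial iteration bound with no rank, strong convexity or Slater assumption. It also gives a two-variable example on which the static parameter family of [1] needs exponentially many iterations.

These are iteration bounds in exact arithmetic for the best iterate. The absolute constants are very large and were chosen to make the proof easy to check. I do not claim a practical solver, or an improvement on interior-point or cutting-plane methods.

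### The idea

ADMM can stall in two ways. If the primal variable drifts, the Lagrangian value falls, which is progress. If the multiplier drifts by a vector $w$, we show that the relevant near-optimal points lie in a thin slab orthogonal to $w$, block by block. The penalty can then be increased along $w$, and a determinant argument limits how often this happens.

The slab estimate is valid only if the Lagrangian value is not far below $\varphi^*$, and infeasible iterates can violate this. We control the deficit by choosing the scale of the penalty as a Polyak step toward a target value.

The proof borrows space dilation from Shor [16], the determinant potential from rescaling algorithms [14], target-level steps from [17, 18], and residual balancing from [7].

## 2. One ADMM step

Put $s^k=Ax^k$ and $z^k=c-Bv^k$, and define the residuals
$$p^k=s^k-z^k,\qquad d^k=R_k(z^{k-1}-z^k).$$
By (A1), $F$ and $G$ are proper and convex, with $-y^*\in\partial F(z^*)$ and $y^*\in\partial G(z^*)$. For $k\ge1$ we have $F(s^k)=f(x^k)$, $G(z^k)=g(v^k)$, and
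$$d^k-y^k\in\partial F(s^k),\qquad y^k\in\partial G(z^k),\qquad y^k-y^{k-1}=R_kp^k. \tag{2}$$
The analysis uses only these relations and (A2).

For an iterate, define its *Lagrangian value* and its *merit* by
$$\ell=F(s)+G(z)+\langle y,p\rangle,\qquad M=F(s)+G(z)+Y|p| .$$
Since $F(s)+G(z)\ge\varphi^*-\langle y^*,p\rangle$, we have $M\ge\varphi^*+|p|$. So any iterate with $M\le\varphi^*+\varepsilon$ is an $\varepsilon$-solution.

Let $\Gamma(\zeta)=G(\zeta)-G(z)-\langle y,\zeta-z\rangle$. This is a sum of nonnegative terms, one for each block. The subgradient inequalities give, for all $\sigma,\zeta$,
$$0\le\Gamma(\zeta)\le F(\sigma)+G(\zeta)+\langle y,\sigma-\zeta\rangle-\ell-\langle d,\sigma-s\rangle. \tag{3}$$

**Lemma 1.** *Take an iterate with $k\ge1$. Let primes denote the next iterate, computed with an arbitrary penalty $R$. Put*
$$a=\|p\|_R^2,\qquad b=\|d\|_{R^{-1}}^2,\qquad \xi=p-R^{-1}d,$$
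*and define $a',b',\xi'$ with the same $R$. Then:*

*(a) $\langle p',d'\rangle\le0$ and $\ell'-\varphi^*\le\langle d',z'-z^*\rangle$.*

*(b) $a'+b'\le\|\xi'\|_R^2\le a+b-\|\xi'-\xi\|_R^2$.*

*(c) $-2(a+b)\le\ell'-\ell\le a+\frac12a'-\frac12b'$.*

*(d) $\|z'-z^*\|_R^2\le\|z-z^*\|_R^2+2(\varphi^*-\ell')$, and for every $\hat y$,*
$$\|y'-\hat y\|_{R^{-1}}^2\le\|y-\hat y\|_{R^{-1}}^2+2\langle y'-\hat y,p'\rangle .$$

*Proof.* Change coordinates so that $R=I$. Then $y'-y=p'$, $z-z'=d'$ and $s'-s=\xi'-p$.

(a) The first inequality is monotonicity of $\partial G$. The second follows from the first and from (3) at $\sigma=\zeta=z^*$.

(b) The left inequality follows from (a). Monotonicity of $\partial F$ gives $\langle\xi'-p,\xi'+d\rangle\le0$, that is, $|\xi'|^2-\langle\xi',\xi\rangle\le\langle p,d\rangle$. Hence
$$|\xi'|^2+|\xi'-\xi|^2\le2\langle p,d\rangle+|\xi|^2=a+b.$$

(c) Inequality (3) for the old iterate at $(s',z')$, together with (b), gives
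$$\ell'-\ell\ge a'+\langle d,\xi'-\xi\rangle-b\ge-2(a+b).$$
For the new iterate at $(s,z)$ it gives
$$\ell'-\ell\le\langle p',p\rangle+\langle d',\xi'\rangle-\langle d',p\rangle\le\tfrac{a+a'}2-b'+\tfrac{a+b'}2 .$$

(d) Expand $|z-z^*|^2=|z'-z^*+d'|^2$ and use (a). For the second inequality, expand $|y-\hat y|^2=|y'-\hat y-p'|^2$. ∎

## 3. The penalty rule

Set
$$\theta=\tfrac1{20},\qquad K=150\sqrt m,\qquad T=\lceil K^2\theta^{-10}\rceil=O(m).$$
The rule maintains four objects:

- a block-diagonal matrix $H$, the shape of the penalty;
- a radius $D$;
- an upper bound $U$ on $\varphi^*$;
- a decrement $\delta$, so that the target value is $U-\delta$.

From now on $\|\cdot\|=\|\cdot\|_H$ and $\|\cdot\|_*=\|\cdot\|_{H^{-1}}$.

**Initialization.** Do one iteration with $R=I$. Set $H=I$, $D=4Y$, $U=M$ and $\delta=16Y^2$.

Then repeat the following *phase*. Within a phase we index iterates by subscripts, with $0$ for the current one.

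**Step 1: choose the scale.** Compute
$$P=\|p_0\|,\qquad Q=\max\Big\{\|d_0\|_*,\ \frac{K\delta}D,\ \frac{U-\ell_0}D\Big\},\qquad h=\ell_0-(U-\delta),$$
$$\bar\nu=\max\Big\{\frac{\theta h}{TQ},\ \frac P\theta\Big\}.$$

- If the first term in $\bar\nu$ is strictly larger, this is a *Polyak phase*, and $\nu=\bar\nu$.
- Otherwise it is a *balancing phase*, and $\nu=\min\{\bar\nu,D/T^3\}$. It is *capped* if $\nu<\bar\nu$.

Put $\lambda=Q/\nu$ and $\eta=\sqrt{P^2+\nu^2}$.

**Step 2: iterate.** Run (1) with $R=\lambda H$. Stop at the first $n$ for which either

- $\|y_n-y_0\|_*\ge K\lambda\eta$ (we say that *drift* occurs), or
- $n\ge T$ and $\|p_n\|\le\theta^2\eta$.

**Step 3: update.** Test for three *events*, in this order.

- *Halving.* If $\ell_n\ge U-\delta$ and $D\|d_n\|_*\le K\delta$, set $\delta\leftarrow\delta/2$.
- *Success.* If $M_n\le U-\delta/2$, set $U\leftarrow M_n$.
- *Dilation.* If drift occurred, put $w=y_n-y_0$ and $W=\|w\|_*$. Add $w_{[i]}w_{[i]}^\top/W^2$ to the $i$th block of $H$, for every $i$.

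If at least one event occurred, set $D\leftarrow2^{1/(4m)}D$.

For diagonal $H$ the rule costs $O(m)$ operations per iteration, plus one objective evaluation per phase.

Every phase starts with $M_0>U-\delta/2$. If $P=0$, then $M_0=\ell_0$ and so $h>0$. Thus $\nu>0$ in every phase.

A phase without an event is *quiet*. An *epoch* is a maximal sequence of consecutive phases, all quiet except possibly the last. The phases of an epoch use the same $H,D,U,\delta$. Throughout, $H$ and $D$ never decrease, and $U$ and $\delta$ never increase.

## 4. Analysis of one phase

**Lemma 2.** *Every phase has length $n\le2T$, and for $0\le k\le n$,*
$$\|p_k\|\le\eta,\qquad\|d_k\|_*\le\lambda\eta,\qquad|\ell_k-\ell_0|\le4T\lambda\eta^2 .$$
*Also $\|s_k-z_{k-1}\|\le\eta$ for $k\ge1$. If drift does not occur, then $\sum_{k=1}^n\|p_k\|^2\le\theta^4T\eta^2$.*

*Proof.* Apply Lemma 1 with $R=\lambda H$. The sequence $a_k+b_k$ is nonincreasing, and $a_0+b_0\le\lambda\eta^2$. This bounds $p_k$ and $d_k$. For $k\ge1$ we have $\xi_k=s_k-z_{k-1}$, and Lemma 1(b) gives
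$$\|\xi_k\|\le\eta,\qquad\sum_k\|\xi_{k+1}-\xi_k\|^2\le\eta^2.$$

Suppose drift does not occur in steps $1,\dots,N$, where $N\le2T$. The partial sums
$$\omega_k=p_1+\dots+p_k=R^{-1}(y_k-y_0)$$
then satisfy $\|\omega_k\|<K\eta$. By Lemma 1(a), $\|p_k\|^2\le\langle p_k,H\xi_k\rangle$. Summation by parts and Cauchy–Schwarz give
$$
\begin{aligned}
\sum_{k=1}^N\|p_k\|^2&\le\langle\omega_N,H\xi_N\rangle-\sum_{k=1}^{N-1}\langle\omega_k,H(\xi_{k+1}-\xi_k)\rangle\\
&\le K\eta^2(1+\sqrt N)\le3\theta^5T\eta^2<\theta^4T\eta^2 .
\end{aligned}
$$
For $N=2T$ this forces $\|p_k\|\le\theta^2\eta$ for some $k\in(T,2T]$. Hence $n\le2T$. The bound on $\ell_k$ follows from Lemma 1(c). ∎

In an uncapped phase $P\le\theta\nu$, so $\lambda\eta^2\le2Q\nu$ and
$$|\ell_k-\ell_0|\le8TQ\nu . \tag{4}$$
In a Polyak phase the right side equals $0.4h$, so the value $\ell_k$ stays above the target.

We measure progress by the potential
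$$\Pi=\bar\nu Q^2=\max\{\theta hQ/T,\ PQ^2/\theta\}.$$
From here on, primes denote quantities at the start of the next phase.

**Lemma 3.** *Consider a quiet phase.*

*(a) If it is a balancing phase, then $P'\le P/2$.*

*(b) If it is a Polyak phase, then so is the next phase.*

*(c) If it is uncapped, then $\Pi'\le(1-\theta/4)\Pi$.*

*Proof.* There is no drift, so $P'\le\theta^2\eta$. In a balancing phase $\nu\le P/\theta$, which gives (a).

Now let the phase be uncapped. We claim that
$$P'\le2\theta^2\nu,\qquad Q'\le(1+\theta^2)Q. \tag{5}$$
The first bound is immediate. For the second, $\|d_n\|_*\le\lambda\eta\le(1+\theta^2)Q$, and the term $K\delta/D$ is unchanged. By (4), the term $(U-\ell_n)/D$ is at most $\delta/D$ in a Polyak phase and at most $(1+8/T^2)Q$ in a balancing phase. This proves (5).

In a Polyak phase $h'\ge0.6h$, so $\theta h'/(TQ')\ge\nu/2>P'/\theta$. This proves (b).

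For (c), we have $\Pi=\nu Q^2$, and (5) gives $P'Q'^2/\theta\le\Pi/2$. It remains to bound $\theta h'Q'/T$ when $h'>0$. In that case $D\|d_n\|_*>K\delta$, because no halving occurred. Therefore $Q'=\|d_n\|_*$. Put $t=Q'/Q$, so that $b_n=t^2Q\nu$.

We have $a_0\le\theta^2Q\nu\le\theta^4TQ\nu$. Lemma 2 and monotonicity of $a_k+b_k$ give
$$\sum_{k=1}^na_k\le2\theta^4TQ\nu,\qquad\sum_{k=1}^nb_k\ge Tb_n-\sum_{k=1}^na_k.$$
Summing the upper bound of Lemma 1(c),
$$h'-h\le a_0+2\sum_{k=1}^na_k-\tfrac12Tb_n\le TQ\nu\,(5\theta^4-t^2/2).$$
Since $\theta h/T\le Q\nu$, it follows that
$$\theta h'Q'/T\le\Pi\cdot t\,(1+5\theta^5-\theta t^2/2).$$
The last factor is increasing in $t$ on $[0,1+\theta^2]$. It is therefore at most $(1+\theta^2)(1+5\theta^5-\theta/2)\le1-\theta/4$. ∎

## 5. The solution stays within distance $D$

Fix $\varepsilon\in(0,\frac12]$. Call a phase *active* if it starts with $3K\delta\ge\varepsilon$. The active phases form an initial segment of all phases.

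Shrink the pairs in (A2) toward $(z^*,z^*)$ by the factor $\varepsilon/3$. This gives $2m$ *test pairs* $(\sigma,\zeta)$ with
$$\sigma-\zeta=\pm\tfrac{r\varepsilon}3e_j,\qquad F(\sigma)+G(\zeta)\le\varphi^*+\tfrac\varepsilon3,\qquad|\zeta-z^*|\le1 .$$
They are used only in the analysis. Let $\varrho$ be the largest of $\|z-z^*\|$, $\|\zeta-z^*\|$ and $\|\sigma-\zeta\|$, where $z$ is the current iterate and $(\sigma,\zeta)$ ranges over the test pairs.

**Proposition 4.** *The following hold after initialization and after every active phase.*

- **(I1)** *$\varrho\le D$. At the start of an epoch, $\varrho^2\le(1-\frac1{4m})D^2$.*
- **(I2)** *$\|p\|\le D$ and $\ell-\varphi^*\le D\|d\|_*$.*
- **(I3)** *$\varphi^*\le U\le\varphi^*+3K\delta$.*

We prove this by induction over the phases.

**Base case.** The first iteration satisfies
$$s^1+(d^1-y^1)=z^0-y^0,\qquad z^1+y^1=s^1+y^0.$$
Monotonicity of $\partial F$ gives $|s^1-z^*|\le Y$. Monotonicity of $\partial G$ then gives $|z^1-z^*|\le2Y$ and $|y^1-y^*|\le2Y$. Hence $|p^1|,|d^1|,|y^1|\le3Y$, and $M-\ell\le12Y^2$. By (3), $\ell-\varphi^*\le Y|d^1|\le3Y^2$. The three invariants follow.

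**Inductive step.** Consider an active phase, and assume the invariants up to its start. They imply
$$\varphi^*-\ell_0\le QD,\qquad\varepsilon/3\le QD,\qquad h\le2QD,\qquad T\nu\le D/10,\qquad\eta\le2D. \tag{6}$$
Applying (3) for iterate $0$ at $(s_k,z_k)$ gives
$$\varphi^*-\ell_k+\langle y_k-y_0,p_k\rangle\le Q\,(D+\|s_k-s_0\|). \tag{7}$$

The next lemma uses the usual ADMM Lyapunov function, but centered at $y_0$ instead of $y^*$. This avoids any dependence on the distance to $y^*$.

**Lemma 5.** *Let $V_k=\|z_k-z^*\|^2+\|y_k-y_0\|_*^2/\lambda^2$. Then $V_k\le V_0+28T\nu D\le4D^2$ for all $k\le n$.*

*Proof.* Lemma 1(d) with $\hat y=y_0$, together with (7), gives
$$V_k-V_{k-1}\le2\nu(D+\|s_k-s_0\|).$$
If $V_{k-1}\le4D^2$, then
$$\|s_k-s_0\|\le\|s_k-z_{k-1}\|+\|z_{k-1}-z^*\|+\|z^*-z_0\|+P\le6D .$$
So each step adds at most $14\nu D$. The claim follows by induction on $k$, using $V_0\le D^2$, $n\le2T$ and (6). ∎

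**Lemma 6.** *From the start of the current epoch to iterate $n$ of the current phase, $\|z-z^*\|^2$ increases by at most $92D^2/K^2$. This part of the epoch contains $O(\log T)$ capped phases.*

*Proof.* By Lemma 3(b), the epoch consists of balancing phases followed by Polyak phases.

*Balancing phases.* Number them from $i=0$. By Lemma 3(a), the $i$th has $P\le2^{-i}D$. So at most $1+\log_2(T^3/\theta)$ of them are capped, and their values of $\nu$ sum to at most
$$\frac D{T^3}\Big(3+\log_2\frac{T^3}\theta\Big)\le\frac D{T^2}.$$
By Lemma 5 they contribute at most $28D^2/T\le28D^2/K^2$ in total.

*Polyak phases.* By (4) and (I3), $\varphi^*-\ell_k\le\delta-0.6h$. By Lemma 1(d), a phase with $h\ge2\delta$ causes no increase. A phase with $h<2\delta$ causes an increase of at most
$$\frac{4T\delta}\lambda=\frac{4\theta\delta h}{Q^2}=4\theta\,\frac{D^2}{K^2}\cdot\frac h\delta\Big(\frac EQ\Big)^2,\qquad\text{where }E=\frac{K\delta}D\le Q.$$
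Put $\chi=hQ/(\delta E)$. Since $h<2\delta$ and $E\le Q$,
$$(h/\delta)(E/Q)^2\le\min\{\chi,4/\chi\}.$$
Over the Polyak phases of an epoch, $\chi$ is a fixed multiple of $\Pi$. By Lemma 3(c), each phase multiplies it by at most $1-\theta/4$. Summing separately over $\chi\le2$ and $\chi>2$ gives $\sum\min\{\chi,4/\chi\}\le16/\theta$. So the Polyak phases contribute at most $64D^2/K^2$. ∎

In particular, $\|z_n-z^*\|\le D$. The next lemma is the slab estimate.

**Lemma 7.** *Suppose drift occurs. Then $\eta\le2D/K$. The dilated matrix satisfies $H\preceq H'\preceq2H$ and $\det H'\ge2\det H$. Replacing $H$ by $H'$ increases $\varrho^2$ by at most $66^2D^2/K^2$.*

*Proof.* Put $\gamma_i=\|w_{[i]}\|_*^2/W^2$, so that $\sum_i\gamma_i=1$. The $i$th block of $H$ grows by a factor of at most $1+\gamma_i$ in the semidefinite order, and its determinant grows by exactly this factor. This proves the statements about $H'$.

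The drift test and Lemma 5 give $K\lambda\eta\le W\le2\lambda D$. Hence $\eta\le2D/K$. With $\beta=WD/K$ we obtain
$$\varepsilon/3\le QD\le\lambda\eta D\le\beta,\qquad W\eta\le2\beta .$$
For $k\in\{0,n\}$ we have $\|s_k-z^*\|\le2D$, and hence $\|s_n-s_0\|\le4D$. By (6) and (7), $\varphi^*-\ell_k\le7\beta$ for both values of $k$.

We now show that $\Gamma_0$ and $\Gamma_n$ are at most $24\beta$ at $z^*$, at each test point $\zeta$, and at $z_n$.

*At $z^*$.* Inequality (3) gives $\Gamma_k(z^*)\le9\beta$.

*At a test point.* Put $u=\sigma-\zeta$. Since $\|\sigma-s_k\|\le4D$, inequality (3) gives
$$0\le\Gamma_k(\zeta)\le12\beta+\langle y_k,u\rangle .$$
There is also a test pair with difference $-u$. Therefore $|\langle y_k,u\rangle|\le12\beta$, and
$$\Gamma_k(\zeta)\le24\beta,\qquad|\langle w,u\rangle|\le24\beta. \tag{8}$$

*At $z_n$.* We have $\Gamma_n(z_n)=0$. Monotonicity of $\partial F$ gives
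$$\langle w,s_n-s_0\rangle\le\langle d_n-d_0,s_n-s_0\rangle\le8\beta.$$
Hence
$$\Gamma_0(z_n)\le\Gamma_0(z_n)+\Gamma_n(z_0)=\langle w,z_n-z_0\rangle\le8\beta+2W\eta\le12\beta .$$

Now let $\zeta$ be a test point or $z_n$. The $i$th block term of $\Gamma_0-\Gamma_n$ is an affine function with gradient $w_{[i]}$. All block terms of $\Gamma_0$ and $\Gamma_n$ are nonnegative. Consequently
$$\sum_i\big|\langle w_{[i]},\zeta_{[i]}-z^*_{[i]}\rangle\big|\le\Gamma_0(\zeta)+\Gamma_n(\zeta)+\Gamma_0(z^*)+\Gamma_n(z^*)\le66\beta .$$
The dilation therefore increases $\|\zeta-z^*\|^2$ by at most $(66\beta/W)^2=66^2D^2/K^2$. Each $u$ is supported in one block, so by (8) the increase of $\|u\|^2$ is at most $24^2D^2/K^2$. ∎

**Completing the induction.**

(I1) By Lemmas 6 and 7, since the start of the epoch $\varrho^2$ has increased by at most
$$(92+66^2)D^2/K^2<D^2/(4m).$$
So $\varrho\le D$ holds with the old $D$, even after a dilation. If an event occurs, then $D^2=2^{-1/(2m)}D'^2\le(1-\frac1{4m})D'^2$.

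(I2) Without drift, $P'\le\theta^2\eta\le D$. With drift, $P'\le\sqrt2\,\eta\le D$ by Lemma 7. The second inequality follows from Lemma 1(a) and (I1).

(I3) If a halving occurs, Lemma 1(a) gives
$$\varphi^*\ge\ell_n-D\|d_n\|_*\ge U-(K+1)\delta.$$
Hence $U-\varphi^*\le3K(\delta/2)$. A success lowers $U$ to a merit value, which is at least $\varphi^*$.

This proves Proposition 4. ∎

## 6. Proof of Theorem 1

Consider any finite initial segment of active phases. We bound its length.

**The number of events.** Let $N_h,N_s,N_d$ count halvings, successes and dilations. Since the phases are active, $N_h=O(L)$. Each success lowers $U$ by at least $\delta/2$, so by (I3) there are at most $6K$ successes for each value of $\delta$. Thus $N_s=O(\sqrt m\,L)$.

By (I1), $(r\varepsilon/3)^2H_{jj}\le D^2$ for every $j$. Lemma 7 and Hadamard's inequality give
$$2^{N_d}\le\det H\le\Big(\frac{3D}{r\varepsilon}\Big)^{2m}\le\Big(\frac{12Y}{r\varepsilon}\Big)^{2m}2^{(N_h+N_s+N_d)/2}.$$
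Hence $N_d=O(mL)$. There are therefore $O(mL)$ epochs, and $D\le2^{O(L)}$ throughout. By Lemma 6 there are $O(mL\log T)$ capped phases.

**A lower bound on $\Pi$.** At the start of an active phase, (3) and (6) give $|\langle y_0,\sigma-\zeta\rangle|\le6QD$ for every test pair. So $|y_0|\le18\sqrt m\,QD/(r\varepsilon)$.

Also $|p_0|\le P$, because $H\succeq I$, and $Y\le3YQD/\varepsilon$ by (6). It follows that
$$M_0-\ell_0\le(Y+|y_0|)P\le2^{O(L)}PQ .$$
Since $M_0>U-\delta/2$, we get
$$\delta/2<h+M_0-\ell_0\le2^{O(L)}\,\bar\nu Q. \tag{9}$$
Together with $\delta\ge\varepsilon/(3K)$ and $Q\ge\varepsilon/(3D)$, this gives $\Pi\ge2^{-O(L)}$. In the first phase, the base-case estimates give $\Pi\le2^{O(L)}$.

**The growth of $\Pi$ in an arbitrary phase.** We always have $\eta\le2\bar\nu$, $\eta\le2D$ and $\lambda\eta\le2T^3Q$. Lemma 2 then gives
$$|\ell_n-\ell_0|\le16T^4Q\min\{\bar\nu,D\}.$$
Using $H\preceq H'\preceq2H$ and the monotonicity of $D,U,\delta$, we obtain
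$$P'\le3\bar\nu,\qquad Q'\le17T^4Q,\qquad h'\le(T/\theta+16T^4)\,\bar\nu Q+(U-U').$$
Without a success, $U'=U$, so $\Pi'\le T^{O(1)}\Pi$. With a success, $U-U'\le3K\delta$ by (I3), and (9) gives $\Pi'\le2^{O(L)}\Pi$.

**The number of phases.** Let $N_q$ count the quiet uncapped phases. By Lemma 3(c), each lowers $\ln\Pi$ by at least $\theta/4$. There are $O(mL\log T)$ other phases. Comparing the decreases of $\ln\Pi$ with its increases and its range,
$$N_q=O\big(L+mL\log^2T+N_sL\big). \tag{10}$$
So there are $O(\sqrt m\,L^2+mL\log^2(2m))$ active phases. Each uses one penalty matrix and at most $2T=O(m)$ iterations.

After the last active phase, (I3) gives $U\le\varphi^*+3K\delta<\varphi^*+\varepsilon$. Since $U$ is the merit of an iterate, that iterate is an $\varepsilon$-solution. ∎

## 7. Proof of Theorem 2

### (a) Known optimal value

Let $\varepsilon_0\le\frac12$ be the prescribed accuracy, and put $\varepsilon_{j+1}=\varepsilon_j^2$. The rule now keeps an index $j$, initially $0$, and uses
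$$U=\varphi^*+\varepsilon_j,\qquad\delta=\varepsilon_j/(3K).$$
Replace the success update by the following: while $M\le U-\delta/2$, increase $j$. Apply this also at initialization, and stop if $M=\varphi^*$.

Invariant (I3) now holds by definition. As before, $U$ and $\delta$ never increase, and each phase starts with $M>U-\delta/2$. No halving occurs, since it would imply $3K\delta=U-\varphi^*\le(K+1)\delta$. Thus Sections 4–6 apply, with a smaller number of successes.

Take $\varepsilon=\varepsilon_j$ in the analysis, and write $L_i=L(\varepsilon_i)$. The active phases contain at most $j+1$ successes. When they end, the current iterate has $M\le\varphi^*+\varepsilon_j$.

A success in a phase that starts with index $i$ multiplies $\Pi$ by at most $2^{O(L_i)}$, because (9) can be applied there with $\varepsilon=\varepsilon_i$. So the term $N_sL$ in (10) can be replaced by $\sum_{i\le j}L_i$. The number of iterations is
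$$O\Big(m^2L_j\log^2(2m)+m\sum_{i\le j}L_i\Big).$$
For $j=0$ this is the first claim.

For the second claim, put $\Lambda=\log_2(2mY/r)$, so that $L_i=\Lambda+2^i\log_2(1/\varepsilon_0)$. Since $j\Lambda\le\Lambda\log_2\Lambda+2^j$,
$$\sum_{i\le j}L_i\le\Lambda\log_2\Lambda+3L_j.$$
For $\varepsilon\le\varepsilon_0$, the first $j$ with $\varepsilon_j\le\varepsilon$ has $L_j\le2L(\varepsilon)$. So accuracy $\varepsilon$ is reached within $O(m^2\log^2(2m)\log(1/\varepsilon))$ iterations, plus a number independent of $\varepsilon$. This is the stated linear rate.

### (b) Two copies

We use the self-duality of ADMM (see [20]). Put $\tilde F(t)=F^*(-t)$ and $\tilde G=G^*$. The dual problem is
$$\min\ \tilde F(\tilde s)+\tilde G(\tilde z)\quad\text{subject to}\quad\tilde s=\tilde z.$$
It has solution $y^*$, multiplier $z^*$ and value $-\varphi^*$. The function $\tilde G$ is separable over the same blocks as $G$.

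Given any run of (1), set
$$\tilde s=y-d,\qquad\tilde z=y,\qquad\tilde y=z,\qquad\tilde p=-d,\qquad\tilde d=-p .$$
From (2) we get $s\in\partial F^*(d-y)$ and $z\in\partial G^*(y)$. These say that $\tilde d-\tilde y\in\partial\tilde F(\tilde s)$ and $\tilde y\in\partial\tilde G(\tilde z)$. Moreover,
$$\tilde y^k-\tilde y^{k-1}=R_k^{-1}\tilde p^k,\qquad\tilde d^k=R_k^{-1}(\tilde z^{k-1}-\tilde z^k).$$
So the new variables satisfy (2) for the dual problem with penalties $R_k^{-1}$. Their objective value is computable:
$$\tilde F(\tilde s)+\tilde G(\tilde z)=\langle d-y,s\rangle+\langle y,z\rangle-f(x)-g(v).$$

Run two copies of (1), and read the second in these dual variables. Together they form one ADMM run on the direct sum of the primal and dual problems. This problem has $2m$ constraints and satisfies (A2), and its optimal value is known to be $0$. Apply part (a) to it. The penalty is block diagonal, so the first copy can use its primal part and the second copy the inverse of its dual part.

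Suppose the combined merit is at most $\varepsilon$. Then the residual of the first copy satisfies $|p|\le\varepsilon$. Since
$$\tilde F(\tilde s)+\tilde G(\tilde z)\ge-\varphi^*-|z^*||\tilde p|\quad\text{and}\quad Y\ge|z^*|,$$
the first copy also satisfies $f(x)+g(v)\le\varphi^*+\varepsilon$. ∎

## 8. Quadratic programs

As in [1], consider
$$\min\ \tfrac12\langle x,Sx\rangle+\langle q,x\rangle\quad\text{subject to}\quad Ax\le c,$$
written as $Ax+v=c$ with $v\ge0$. We allow any $S\succeq0$ and any $A$, so linear programs are included. With diagonal $R_k$, an iteration is one linear solve with $S+A^\top R_kA$ followed by clipping. A diagonal penalty is equivalent to the step size and constraint scaling of [1].

**Corollary 8.** *Suppose the data are integers of total bit length $N$ and an optimal solution exists. Run (1) from $v^0=y^0=0$ on the constraints $Ax\le c+\varepsilon\mathbf 1$, with the diagonal rule and a suitable $Y=2^{O(N)}$. It finds $x$ with objective at most $\varphi^*+\varepsilon$ and $Ax\le c+2\varepsilon\mathbf 1$ within the bound of Theorem 1, where $L=O(N+\log(1/\varepsilon))$.*

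*Proof.* The relaxed problem is feasible, and it is bounded below by weak duality. So it has a KKT point. Fixing the complementarity pattern and applying Cramer's rule gives one of norm $2^{O(N)}$, with primal part $x^*$. Likewise, the original problem has a solution $x^\circ$ of norm $2^{O(N)}$. The $x$-subproblems are convex quadratics that are bounded below, so (A1) holds.

The point $x^*+t(x^\circ-x^*)$ has slack at least $t\varepsilon$ in every relaxed constraint. For a suitable $t=2^{-O(N)}$, changing its slack vector by $\pm t\varepsilon e_j$ verifies (A2) with $r=t\varepsilon$. Now apply Theorem 1. ∎

In [1], the diagonal scaling is computed from $(S,A)$, and the step size $\rho$ and the relaxation parameter $\alpha\in(0,2]$ are constant. No choice of this form is polynomial, even if $\rho$ and $\alpha$ are tuned with knowledge of the solution.

**Proposition 9.** *Let $\tau=2^{-N}$, $S=I_2$ and $q=0$, and let $A$ have rows*
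$$(-\tau,1),\quad(-\tau,-1),\quad(1,-\tau),\quad(-1,-\tau).$$
*For every positive diagonal $H$ there is $c\in\{-\tau,2\}^4$, giving a strictly feasible problem, with the following property. For all $\rho>0$ and $\alpha\in(0,2]$, relaxed ADMM with $R=\rho H$, started from $y^0=0$ and $v^0=\max(c,0)$, satisfies*
$$|x^k-x^*|\ge\tfrac13\qquad\text{for all }1\le k\le2^N/6.$$

*Proof.* Exchanging $x_1$ and $x_2$ exchanges the two pairs of rows. So we may assume $H_{11}+H_{22}\le H_{33}+H_{44}$. Take $c=(-\tau,-\tau,2,2)$. Then $x^*=(1,0)$, the point $(\frac32,0)$ is strictly feasible, and $z^0=(-\tau,-\tau,0,0)$.

Put $t^k=z^k+R^{-1}y^k$. Relaxed ADMM satisfies
$$t^k=t^{k-1}+\alpha(s^k-z^{k-1}),\qquad z^k=\min(t^k,c).$$
The map $t^{k-1}\mapsto t^k$ is a convex combination of the identity and a product of two reflected proximal maps [19]. It is therefore nonexpansive in $\|\cdot\|_R$. Hence
$$\|s^k-z^{k-1}\|_R\le\|s^1-z^0\|_R\le\|z^0\|_R,$$
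where the last step compares $x^1$ with $x=0$ in the first subproblem. Clipping is also nonexpansive, so $\|s^k-z^0\|_R\le2k\|z^0\|_R$.

Choose $j\in\{3,4\}$ with $2R_{jj}\ge R_{11}+R_{22}$. For $k\le2^N/6$ we get
$$|(Ax^k)_j|\le2\sqrt2\,k\tau\le\tfrac12.$$
But $|(Ax^*)_j|=1$, and the $j$th row of $A$ has norm at most $\sqrt2$. The claim follows. ∎

On these same instances, Theorem 1 reaches accuracy $\varepsilon$ in $O((N+\log(1/\varepsilon))^2)$ iterations.

It remains open whether a single run of ADMM can achieve a bound linear in $L$ without knowing the optimal value, and what the best dependence on $m$ is.
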